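\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\Ap}{\mathscr A}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Integral resolutions for Steinberg representations]{Integral resolutions for locally algebraic Steinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
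Let $G$ be a connected reductive group over a nonarchimedean local field and $\St$ its Steinberg representation. Borel and Serre resolve $\St$, over $\Z$, by finitely many representations compactly induced from modules of finite rank. Gehrmann raised the problem of finding a lattice with such a resolution, called a flawless lattice, in the twist of $\St$ by an algebraic representation. The answer was known for $\mathrm{PGL}_2$. We construct a flawless lattice whenever the central character is unitary, with no condition on the group, the weight or the characteristic. The construction is local and explicit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathbf G$ be a connected reductive group of semisimple $F$-rank $d$ over a nonarchimedean local field $F$, and put $G=\mathbf G(F)$. By a theorem of Borel and Serre \cite{BS}, the compactly supported cochains on the semisimple building $\X$ of $G$ form an exact sequence
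\begin{equation}\label{BSintro}
0\longrightarrow C_c^0(\X)\longrightarrow\cdots\longrightarrow C_c^d(\X)\longrightarrow \St\longrightarrow 0,
\end{equation}
where $\St$ is the Steinberg representation over $\Z$. Now let $E$ be a finite extension of $F$ with ring of integers $\Oo$, and consider the $E$-representation
\begin{equation}\label{defV}
V=V_0\otimes\eta
\end{equation}
of $G$, where $V_0$ is a finite dimensional rational representation of $\mathbf G_E$ and $\eta:G\to E^\times$ is a continuous character. Taking for $\mathbf G$ a product of Weil restrictions to $\Q_p$, one obtains in particular the $\Q_p$-rational representations of a product of $p$-adic reductive groups. Tensoring \eqref{BSintro} by $V$ gives a resolution of $\St\otimes V$. In general $G$ preserves no lattice in $V$, and this resolution has no evident integral counterpart.

\medskip

By a \emph{lattice} in an $E$-vector space we mean the $\Oo$-span of a basis. Following Gehrmann \cite{Ge2}, we say that a $G$-stable lattice is \emph{flawless} if it has a resolution of finite length by finite direct sums of compactly induced representations $\ind_H^G\Lambda$, with $H$ open and compact modulo the center and $\Lambda$ free of finite rank over $\Oo$. This property gives integral structures on the cohomology of $\mathfrak p$-arithmetic groups. It is used in \cite{Ge1} to show that certain $p$-adic $L$-functions are bounded, and in \cite{Ge2} to define automorphic $\mathcal L$-invariants in higher rank. The latter construction is confined to trivial coefficients because flawless lattices in $\St\otimes V$ were not known to exist. Their existence is singled out there as a difficult open problem (\cite[\S1 and \S2.2]{Ge2}).

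\medskip

For $\mathrm{PGL}_2$, stable lattices in $\St\otimes V$ come from the work of Teitelbaum \cite{Te} and Grosse-Kl\"onne \cite{GK1} on the $p$-adic upper half plane, and flawless ones are given by Vign\'eras \cite[Proposition 0.9]{Vi}. Her method is particular to the tree, where the existence of a stable lattice already implies that of a flawless one. For general $\mathbf G$ and $F$ of characteristic zero, Sorensen \cite{So} proved by global methods that $\St\otimes V$ has an invariant norm when $V$ is irreducible and the central character is unitary. This is a case of the conjecture of Breuil and Schneider \cite{BrS}. The norm comes from a space of automorphic forms, and the argument gives no information on the relations among the generators of a lattice. Integral resolutions in higher rank were obtained by Grosse-Kl\"onne \cite{GK3} for twists of unramified principal series, when $F=\Q_p$ and the highest weight is small with respect to $p$.

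\medskip

We solve the problem in general. To each vertex $x$ of $\X$, Bruhat--Tits theory attaches a lattice $\Lambda_x$ in $V$ (see \S\ref{sec:val} and Section \ref{sec:BS}). For a facet $\sigma$, let $\Lambda_\sigma$ be the \emph{sum} of the lattices attached to its vertices. Denote by $G_\sigma$ the stabilizer of $\sigma$, by $\epsilon_\sigma$ its orientation character, and by $\mathscr F_i$ a set of representatives for the finitely many $G$-orbits of facets of dimension $i$.

\begin{theorem}\label{main}
Let $V$ be as in \eqref{defV}, and suppose that the center of $G$ acts on $V$ by a character with values in $\Oo^\times$. Then $\St\otimes V$ contains a flawless lattice $L$. More precisely, the tensor product of \eqref{BSintro} with $V$ restricts to an exact sequence
\begin{equation}\label{reso}
0\longrightarrow\bigoplus_{\sigma\in\mathscr F_0}\ind_{G_\sigma}^G(\epsilon_\sigma\otimes\Lambda_\sigma)\longrightarrow\cdots\longrightarrow
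\bigoplus_{\sigma\in\mathscr F_d}\ind_{G_\sigma}^G(\epsilon_\sigma\otimes\Lambda_\sigma)\longrightarrow L\longrightarrow 0 .
\end{equation}
\end{theorem}

A representation with a central character can have a stable lattice only if this character is unitary, so the hypothesis cannot be relaxed for such $V$. For $\mathbf G=\mathrm{GL}_n$ and $x$ the standard vertex, one may take $\Lambda_{gx}=gM$, where $M$ is any lattice in $V_0$ stable under the group scheme $\mathrm{GL}_{n,\Oo}$. The theorem contains a local proof of Sorensen's result for the Steinberg representation, together with its analogue for $F$ of positive characteristic.

\medskip

The proof is completed in Section \ref{sec:reso}. It combines two convexity statements from Section \ref{sec:convex}. First, the lattices $\Lambda_\sigma$ are simultaneously diagonal along an apartment, and this allows us to compute their cohomology on an open convex subset of it. Second, the building can be assembled from apartments so that each one adds an open convex set to the previous ones. Orderings of apartments of this kind go back to von Heydebreck \cite{vH}, and serve to prove connectivity results in \cite{Sch} and \cite{BuW}. We never need to analyze the reduction of $\Lambda_\sigma$ as a representation of $G_\sigma$, which is why the size of the weight plays no role.

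\medskip

As an application, we extend to all weights the comparison between integral and rational cohomology on which \cite{Ge2} rests (Section \ref{sec:arith}).

\begin{prop}\label{arithintro}
Suppose that $\mathbf G$ is the base change of a connected semisimple group over a number field to the completion $F$ at a finite place $\mathfrak p$. Let $\Gamma$ be a $\mathfrak p$-arithmetic subgroup. For all $i\geq0$, the $\Oo$-module $H^i(\Gamma,\Hom_\Oo(L,\Oo))$ is finitely generated, and
$$H^i(\Gamma,\Hom_\Oo(L,\Oo))\otimes_\Oo E\;\cong\; H^i(\Gamma,\Hom_E(\St\otimes V,E)).$$
\end{prop}

\section{Notation and preliminaries}

\subsection{}\label{sec:BT}
Let $\varpi$ be a uniformizer of $E$ and $\val$ the valuation with $\val(\varpi)=1$. We use the same valuation on $F$ and on the finite extensions of $E$. The representation $V$ satisfies the hypothesis of Theorem \ref{main} throughout.

The building $\X$ is a locally finite polysimplicial complex of dimension $d$. Its facets are taken to be relatively open. Fix a maximal $F$-split torus $\mathbf S$ of $\mathbf G$, put $S=\mathbf S(F)$, and let $\Ap\subset\X$ be the corresponding apartment. We choose an origin in $\Ap$ and regard the roots of $\mathbf S$ as linear functions on $\Ap$. They span its dual.

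Choose a system of positive roots, and let $\Phi^+$ be the set of nondivisible ones. For $a\in\Phi^+$, denote by $U_a\subset G$ the root subgroup, which contains $U_{2a}$ if $2a$ is a root. Let $U$ be the group generated by the $U_a$. For $x\in\Ap$, the stabilizers of $x$ in $U_a$ and in $U$ are written $U_{a,x}$ and $U_x$. We use the following standard facts (\cite[\S\S6.4, 7.1--7.4]{BT}, \cite[\S\S2.1, 3.1, 3.3]{Ti}).
\begin{itemize}
\item[(U1)] The fixed points in $\Ap$ of an element $h\neq1$ of $U_a$ form a half-space $\{a\geq t\}$ bounded by a wall. The group $U_{a,x}$ is a proper compact open subgroup of $U_a$.
\item[(U2)] For any ordering of $\Phi^+$, multiplication is a bijection $\prod_aU_a\to U$, and it restricts to a bijection $\prod_aU_{a,x}\to U_x$.
\item[(U3)] Every orbit of $U$ in $\X$ meets $\Ap$ in exactly one point.
\end{itemize}
In particular $U_x\subseteq U_y$ if $a(x)\leq a(y)$ for all $a\in\Phi^+$, and a given element of $U$ lies in $U_y$ as soon as all the $a(y)$ are large.

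\subsection{}\label{sec:order}
Pick $\xi,\xi'\in\Ap$ such that the numbers $a(\xi)$, $a\in\Phi^+$, are positive and the ratios $a(\xi')/a(\xi)$ are pairwise distinct. Number $\Phi^+=\{a_1,\ldots,a_m\}$ by increasing ratio. The \emph{coordinates} of $u\in U$ are the elements $u_i\in U_{a_i}$ such that $u=u_1\cdots u_m$.

\begin{lemma}\label{coord}
Let $u,h\in U$, and suppose that $h_1=\cdots=h_{i-1}=1$. Then the first $i$ coordinates of $uh$ are $u_1,\ldots,u_{i-1},u_ih_i$.
\end{lemma}

\begin{proof}
For $i<j$, the ratio attached to a combination of $a_i$ and $a_j$ with positive coefficients lies strictly between those of $a_i$ and $a_j$. By the commutator relations, $[U_{a_i},U_{a_j}]$ is therefore contained in the group generated by the $U_{a_l}$ with $i<l<j$. By descending induction on $i$, the product $U_{\geq i}=U_{a_i}\cdots U_{a_m}$ is a group, equal to $U_{a_i}\ltimes U_{\geq i+1}$. So the $i$-th coordinate is a homomorphism on $U_{\geq i}$. Apply it to $(u_i\cdots u_m)h$.
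\end{proof}

\subsection{}\label{sec:val}
The next statement is a form of the functoriality of buildings (compare \cite{La}). We prove it in the form that we need.

\begin{prop}\label{valuations}
There exist functions $\omega_x:V\to\R\cup\{\infty\}$ for $x\in\X$, a basis $(e_j)$ of $V$, and affine functions $\ell_j$ on $\Ap$ with the following properties.
\begin{itemize}
\item[i.] $\omega_{gx}(gv)=\omega_x(v)$ for all $g\in G$, $x\in\X$ and $v\in V$.
\item[ii.] $\omega_x(\sum_jc_je_j)=\min_j(\val(c_j)+\ell_j(x))$ for all $x\in\Ap$ and $c_j\in E$.
\item[iii.] Each $e_j$ is an eigenvector for $S$, and the linear part of $\ell_j$ depends only on its eigencharacter.
\end{itemize}
\end{prop}

\begin{proof}
We first work with $V_0$ and with extended buildings. Our sign convention is that of \cite[\S1.2]{Ti}: an element $s$ of a maximal split torus translates its apartment by the vector $\nu(s)$ such that $\mu(\nu(s))=-\val(\mu(s))$ for all algebraic characters $\mu$.

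\smallskip

1/ Let $F'$ be a finite Galois extension of $F$ which splits $\mathbf G$, let $E'$ be a compositum of $E$ and $F'$, and put $V'=V_0\otimes_EE'$. Choose a split reductive model $\mathcal G$ of $\mathbf G_{F'}$ over the integers of $F'$, with split maximal torus $\mathbf T$ and root homomorphisms $u_\alpha$. Identify the apartment $\Ap'$ of $\mathbf T$ in the extended building $\X'$ of $\mathbf G(F')$ with $X_*(\mathbf T)\otimes\R$, the origin corresponding to $\mathcal G$. Choose a lattice $M\subset V'$ stable under the group scheme $\mathcal G$ (\cite[I.10.4]{Ja}). It is the direct sum of its weight spaces $M_\mu$. Write $\val_M(v)=\sup\{\val(c):v\in cM\}$, and define
$$\omega_x\Big(\sum_\mu v_\mu\Big)=\min_\mu\big(\val_M(v_\mu)+\mu(x)\big)\qquad(x\in\Ap'),$$
where $v_\mu$ has weight $\mu$.

We have $\omega_{nx}(nv)=\omega_x(v)$ when $n\in\mathbf T(F')$ and when $n$ is an integral point of the normalizer of $\mathbf T$, hence for all $F'$-points $n$ of this normalizer. For $v\in M_\mu$ we have $u_\alpha(c)v=\sum_{r\geq0}c^rv_r$ with $v_r\in M_{\mu+r\alpha}$. Therefore $u_\alpha(c)$ preserves $\omega_x$ if $\val(c)+\alpha(x)\geq0$, that is, if it fixes $x$. Now $\X'$ is the quotient of $\mathbf G(F')\times\Ap'$ by the relations $(gn,x)\sim(g,nx)$, and $(gu_\alpha(c),x)\sim(g,x)$ for $u_\alpha(c)$ fixing $x$. So $\omega_{gx}(v):=\omega_x(g^{-1}v)$ is a well defined equivariant family on $\X'$.

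\smallskip

2/ The extended building $\X^e$ of $G$ has a $G$-equivariant embedding in $\X'$ which maps the apartment $\Ap^e$ of $\mathbf S$ affinely into an apartment (\cite[\S2.6]{Ti}). We restrict the family to $\X^e$. On $\Ap^e$, it is given by a formula as in ii.\ for some $E'$-basis $(e'_j)$ of $V'$ and some affine functions $\ell'_j$.

Choose an origin $o$ in $\Ap^e$, and let $v=\sum c_je'_j\neq0$ have weight $\mu$ for $\mathbf S$. The continuous function $x\mapsto\omega_x(v)-\mu(x)$ on $\Ap^e$ is invariant under $S$, hence bounded. If $c_j\neq0$, then $\ell'_j-\mu$ is bounded below, hence constant. Thus the weight space of $\mu$ is contained in the span of the $e'_j$ such that $\ell'_j$ has linear part $\mu$. Since the weight spaces add up to $V'$, these inclusions are equalities. It follows that
$$\omega_x\Big(\sum_\mu v_\mu\Big)=\min_\mu\big(\omega_o(v_\mu)+\mu(x)\big)\qquad(x\in\Ap^e),$$
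where $\mu$ now runs over the weights of $\mathbf S$. We restrict $\omega_x$ to $V_0$ and choose, in each weight space of $V_0$, a basis which is orthogonal for $\omega_o$ (\cite[II.1, Proposition 3]{We}). This gives i., ii.\ and iii.\ for $V_0$ on $\X^e$.

\smallskip

3/ Write $\X^e=\X\times\mathfrak z$, where $G$ acts on the real vector space $\mathfrak z$ by translations, through a homomorphism $\theta$ whose image is discrete and cocompact. The kernel of $\theta$ is generated by compact subgroups, so $\val\circ\,\eta=\lambda\circ\theta$ for a linear form $\lambda$ on $\mathfrak z$. Replacing $\omega_{(x,z)}$ by $\omega_{(x,z)}-\lambda(z)$, we obtain i., ii.\ and iii.\ for $V$ on $\X^e$. The center of $G$ acts trivially on $\X$, by units on $V$, and by translations which span $\mathfrak z$. So the affine functions $\ell_j$ are constant in the direction of $\mathfrak z$. As $\X^e=G\Ap^e$, the family descends to $\X$.
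\end{proof}

\section{An integral model of the Borel--Serre resolution}\label{sec:BS}

For a facet $\sigma$ of dimension $i$, put $\Z_\sigma=H^i_c(\sigma,\Z)$. This group is infinite cyclic, its generators are the orientations of $\sigma$, and $G_\sigma$ acts on it by $\epsilon_\sigma$. The groups
$$C_c^i(\X)=\bigoplus_{\dim\sigma=i}\Z_\sigma$$
form the cellular complex which computes $H^*_c(\X,\Z)$. Its differential sends $\Z_\sigma$ into the sum of the $\Z_\tau$ with $\sigma\subset\overline\tau$ and $\dim\tau=i+1$. The complex $C_c(\Ap)$ is defined in the same way, using only the facets of $\Ap$.

Let $P$ be a minimal parabolic subgroup of $G$. The Steinberg representation $\St$ is the quotient of $C^\infty(G/P,\Z)$ by the sum of the $C^\infty(G/Q,\Z)$, for the parabolic subgroups $Q\supsetneq P$.

\begin{theorem}[{\cite[Th\'eor\`eme 5.6]{BS}}]\label{BSthm}
We have $H^i_c(\X,\Z)=0$ for $i\neq d$, and $H^d_c(\X,\Z)\cong\St$ as representations of $G$.
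\end{theorem}

We will also use that the admissible representation $\St\otimes E$ is absolutely irreducible. See \cite[X.4]{BW} in characteristic zero and \cite{Ly} in characteristic $p$.

\medskip

For $x\in\X$, for a facet $\sigma$, and for a nonempty subset $\Omega$ of $\Ap$, we set
$$\Lambda_x=\{v\in V:\omega_x(v)>0\},\qquad
\Lambda_\sigma=\sum_{x\text{ vertex of }\sigma}\Lambda_x,\qquad
\Lambda(\Omega)=\sum_{x\in\Omega}\Lambda_x .$$
(For $\mathrm{GL}_n$, lattices of the same kind are used in \cite{GK2} to define integral sheaves on Drinfeld's space.) By Proposition \ref{valuations}, $\Lambda_\sigma$ is a lattice in $V$ and $g\Lambda_\sigma=\Lambda_{g\sigma}$ for $g\in G$. Clearly $\Lambda_\sigma\subseteq\Lambda_\tau$ if $\sigma\subset\overline\tau$. Moreover
\begin{equation}\label{diag}
\Lambda(\Omega)=\bigoplus_jI_j(\Omega)e_j,\qquad
I_j(\Omega)=\{c\in E:\ \val(c)+\ell_j(x)>0\text{ for some }x\in\Omega\}.
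\end{equation}
An affine function is positive somewhere on a facet if and only if it is positive at one of its vertices. Hence
\begin{equation}\label{facet}
\Lambda_\sigma=\Lambda(\sigma)\qquad\text{for every facet }\sigma\subset\Ap .
\end{equation}

The modules
$$C^i=\bigoplus_{\dim\sigma=i}\Z_\sigma\otimes\Lambda_\sigma\;\cong\;\bigoplus_{\sigma\in\mathscr F_i}\ind_{G_\sigma}^G(\epsilon_\sigma\otimes\Lambda_\sigma)$$
form a $G$-stable subcomplex $C$ of $C_c(\X)\otimes V$, and $C\otimes_\Oo E=C_c(\X)\otimes V$. We define
$$L=H^d(C).$$
By Theorem \ref{BSthm} we have $L\otimes_\Oo E=\St\otimes V$. To prove Theorem \ref{main}, we have to show that $H^i(C)=0$ for $i<d$ and that $L$ is free over $\Oo$.

\section{Convex subsets of apartments}\label{sec:convex}

We fix an orientation of $\Ap$. It orients all the chambers of $\Ap$. For any abelian group $R$, the complex $C_c(\Ap)\otimes R$ has cohomology only in degree $d$, and summing the values of a cochain over the chambers identifies this cohomology with $R$.

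For an open subset $D$ of $\Ap$, the sum of the $\Z_\sigma$ over the facets $\sigma$ which meet $D$ is a subcomplex $K(D)$ of $C_c(\Ap)$. We do not require $D$ to be a union of facets.

\begin{lemma}\label{convex}
If $D$ is open, convex and nonempty, then $K(D)\otimes R\to C_c(\Ap)\otimes R$ is a quasi-isomorphism for every abelian group $R$.
\end{lemma}

\begin{proof}
Filter $\Ap$ by its skeleta, and $D$ by their intersections with $D$. Extension by zero gives a morphism between the two spectral sequences for compactly supported cohomology with coefficients in $R$. If $\sigma$ meets $D$, then $\sigma\cap D$ is a nonempty open convex subset of $\sigma$, so $H^*_c(\sigma\cap D,R)\to H^*_c(\sigma,R)$ is an isomorphism. Therefore both first pages are concentrated in one row, and the morphism between them is the inclusion of $K(D)\otimes R$ in $C_c(\Ap)\otimes R$. On cohomology it induces $H^*_c(D,R)\to H^*_c(\Ap,R)$, which is an isomorphism because $D$ is a nonempty open convex subset of $\Ap$.
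\end{proof}

If $\Omega\subset\Ap$ is open and is a union of facets, we consider the subcomplex
$$C_{\Ap}(\Omega)=\bigoplus_{\sigma\subset\Omega}\Z_\sigma\otimes\Lambda_\sigma$$
of $C_c(\Ap)\otimes V$. It can be treated one weight at a time, as one does for the cohomology of line bundles on toric varieties.

\begin{prop}\label{flat}
Let $\Omega\subset\Ap$ be a nonempty bounded open convex union of facets. Then $H^i(C_{\Ap}(\Omega))=0$ for $i\neq d$, and summation over the chambers induces an isomorphism $H^d(C_{\Ap}(\Omega))\cong\Lambda(\Omega)$.
\end{prop}

\begin{proof}
By \eqref{diag} and \eqref{facet}, the complex is the direct sum over $j$ of the complexes $\bigoplus_{\sigma\subset\Omega}\Z_\sigma\otimes I_j(\sigma)$. Fix $j$. For $n\in\Z$, put
$$D_n=\{x\in\Omega:n+\ell_j(x)>0\},\qquad
K_n=\bigoplus_{\sigma\subset\Omega}\Z_\sigma\otimes\big(I_j(\sigma)\cap\varpi^n\Oo\big).$$
The set $D_n$ is open and convex, and a facet $\sigma\subset\Omega$ meets it if and only if $\varpi^n\in I_j(\sigma)$. Hence
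$$K_n/K_{n+1}=K(D_n)\otimes(\varpi^n\Oo/\varpi^{n+1}\Oo).$$
Since $\Omega$ is bounded, there is a least integer $n_0$ with $D_{n_0}\neq\emptyset$. Then $I_j(\Omega)=\varpi^{n_0}\Oo$, and $K_{n_0}$ is the whole $j$-th summand.

We claim that the inclusion $K_n\to C_c(\Ap)\otimes\varpi^n\Oo$ is a quasi-isomorphism for $n\geq n_0$. For large $n$ we have $D_n=\Omega$ and $K_n=K(\Omega)\otimes\varpi^n\Oo$, so Lemma \ref{convex} applies. We pass from $n+1$ to $n$ by the five lemma and Lemma \ref{convex} for $D_n$. The case $n=n_0$ proves the proposition.
\end{proof}

By (U3), the building is covered by the apartments $u\Ap$ for $u\in U$. We now order them. Choose a well-ordering of each set $U_{a_i}$, and give $U$ the lexicographic order with respect to the coordinates of \S\ref{sec:order}. This is again a well-ordering. For a facet $\tau$ of $\X$, let $\mathbf u(\tau)$ be the least $u\in U$ such that $\tau\subset u\Ap$. Since apartments are closed,
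\begin{equation}\label{mono}
\mathbf u(\tau)\leq\mathbf u(\tau')\qquad\text{if }\tau\subset\overline{\tau'} .
\end{equation}
For $u\in U$, define
$$\Omega_u=\{x\in\Ap:\ u\text{ is the least element of }uU_x\}.$$

\begin{prop}\label{shelling}
\leavevmode
\begin{itemize}
\item[i.] For every $u\in U$, the set $\Omega_u$ is an open convex union of facets, possibly empty.
\item[ii.] The facets $\tau$ with $\mathbf u(\tau)=u$ are the $u\sigma$ with $\sigma\subset\Omega_u$.
\item[iii.] There is $u\in U$ such that $\Omega_u$ is nonempty and every $a\in\Phi^+$ is bounded above on $\Omega_u$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h\neq1$ be in $U$, and let $h_i$ be its first nontrivial coordinate. By Lemma \ref{coord}, we have $uh<u$ if and only if $u_ih_i<u_i$. If $h$ fixes $x\in\Ap$, then so does $h_i$, by (U2). Therefore
\begin{equation}\label{inter}
\Omega_u=\bigcap_{i=1}^m\{x\in\Ap:\ u_i\text{ is the least element of }u_iU_{a_i,x}\}.
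\end{equation}
The complement of the $i$-th set is the union of the fixed point sets of the $h\in U_{a_i}$ with $u_ih<u_i$. By (U1), it is a union of half-spaces $\{a_i\geq t\}$ bounded by walls. The walls are locally finite, so the $i$-th set is empty, or equal to $\Ap$, or an open half-space $\{a_i<t\}$ bounded by a wall. This proves i.

Let $\sigma$ be a facet of $\Ap$ and $x\in\sigma$. The facet $u\sigma$ lies in $u'\Ap$ if and only if $u'^{-1}ux\in\Ap$. By (U3), this means that $u'\in uU_x$. This proves ii.

For iii., fix $x\in\Ap$. For each $i$, choose a coset of $U_{a_i,x}$ in $U_{a_i}$ which does not contain the least element of $U_{a_i}$, and let $u_i$ be the least element of this coset. Put $u=u_1\cdots u_m$. Each of the sets in \eqref{inter} contains $x$ and is different from $\Ap$, so it is of the form $\{a_i<t\}$.
\end{proof}

\section{Integral resolutions in arbitrary weight}\label{sec:reso}

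We say that a complex of $\Oo$-modules is \emph{pure} if its cohomology is zero outside degree $d$ and torsion free in degree $d$. A directed union of pure complexes is pure. If $K'$ is a subcomplex of $K$ such that $K'$ and $K/K'$ are pure, then $K$ is pure and $H^d(K')\to H^d(K)$ is injective.

\medskip

Let $\Omega\subset\Ap$ be a nonempty bounded open convex union of facets. Let $y\in\Ap$ satisfy $a(y)\geq a(x)$ for all $x\in\Omega$ and $a\in\Phi^+$, so that $U_x\subseteq U_y$ for $x\in\Omega$. We put
$$B=U_y\Omega\subset\X,\qquad C(B)=\bigoplus_{\tau\subset B}\Z_\tau\otimes\Lambda_\tau\subset C .$$

\begin{lemma}\label{exhaust}
The set $B$ consists of finitely many facets, and $C(B)$ is a subcomplex of $C$. As $\Omega$ and $y$ vary, $C$ is the directed union of the $C(B)$.
\end{lemma}

\begin{proof}
Finiteness holds because $\Omega$ is bounded and $U_y$ is compact. Let $\tau$ be a facet whose closure contains a point $hx$, with $h\in U_y$ and $x\in\Omega$. Write $\tau=u\sigma$ with $u\in U$ and $\sigma\subset\Ap$. Then $u^{-1}hx\in\overline\sigma$, so $u^{-1}hx=x$ by (U3). Hence $u\in hU_x\subseteq U_y$. Also $x\in\overline\sigma$, which implies $\sigma\subset\Omega$ because $\Omega$ is open. Thus $\tau\subset B$, and $C(B)$ is a subcomplex. Finally, finitely many facets $u\sigma$ lie in $B$ if $\Omega$ is large enough to contain the $\sigma$, and the $a(y)$ are then taken large enough for $U_y$ to contain the $u$.
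\end{proof}

For $u\in U$, let $C(B)_{\geq u}$ and $C(B)_{>u}$ be the parts of $C(B)$ supported on the facets $\tau$ with $\mathbf u(\tau)\geq u$ and $\mathbf u(\tau)>u$ respectively. By \eqref{mono} they are subcomplexes. They form a finite filtration of $C(B)$, since $\mathbf u$ takes finitely many values on $B$.

\begin{prop}\label{pure}
The complexes $C(B)_{\geq u}$, $C(B)/C(B)_{\geq u}$, $C(B)$ and $C$ are pure.
\end{prop}

\begin{proof}
Let $u\in U$ and $x\in\Ap$. By (U3), we have $ux\in B$ if and only if $x\in\Omega$ and $u\in U_yU_x=U_y$. So by Proposition \ref{shelling} ii., the quotient $C(B)_{\geq u}/C(B)_{>u}$ is zero unless $u\in U_y$ and $\Omega\cap\Omega_u\neq\emptyset$. In that case it is supported on the facets $u\sigma$ with $\sigma\subset\Omega\cap\Omega_u$, and translation by $u^{-1}$ gives an isomorphism of complexes
\begin{equation}\label{graded}
C(B)_{\geq u}/C(B)_{>u}\;\cong\;C_{\Ap}(\Omega\cap\Omega_u).
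\end{equation}
By Propositions \ref{shelling} i.\ and \ref{flat}, this complex is pure. The first three complexes in the statement are finite successive extensions of such quotients, so they are pure. So is $C$, by Lemma \ref{exhaust}.
\end{proof}

Thus the sequence \eqref{reso} is exact, and $L$ is a $G$-stable $\Oo$-submodule of $\St\otimes V$ which spans it. It remains to see that $L$ is free; at this stage we have not even excluded that $L=\St\otimes V$. For an oriented chamber $\tau$, we denote by $f_\tau\in\St$ the class of the corresponding generator $[\tau]$ of $\Z_\tau$.

\begin{lemma}\label{leading}
Let $u\in U$, let $\sigma\subset\Omega_u$ be a chamber, and let $v\in V$. If $f_{u\sigma}\otimes uv$ lies in $L$, then $v\in\Lambda(\Omega_u)$.
\end{lemma}

\begin{proof}
Put $z=[u\sigma]\otimes uv$. By hypothesis there is $z'\in C^d$ such that $z-z'$ is a coboundary in $C\otimes_\Oo E$. Choose $B=U_y\Omega$ containing $u\sigma$, the support of $z'$, and the support of a primitive of $z-z'$. Write $K=C(B)$, $K'=C(B)_{\geq u}$ and $K''=C(B)_{>u}$. Since $\mathbf u(u\sigma)=u$, we have $z\in K'\otimes_\Oo E$.

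The class of $z'$ in $H^d(K/K')$ vanishes after tensoring by $E$, so it is zero by Proposition \ref{pure}. Changing $z'$ by a coboundary of $K$, we may assume that $z'\in K'$. The map $H^d(K')\to H^d(K)$ is injective, again by Proposition \ref{pure}. So $z$ and $z'$ have the same class in $H^d(K')\otimes_\Oo E$, and therefore in $H^d(K'/K'')\otimes_\Oo E$. By \eqref{graded} and Proposition \ref{flat}, the latter space is identified with $V$ in such a way that $H^d(K'/K'')$ becomes $\Lambda(\Omega\cap\Omega_u)$ and the class of $z$ becomes $v$. Hence $v\in\Lambda(\Omega\cap\Omega_u)\subseteq\Lambda(\Omega_u)$.
\end{proof}

\begin{lemma}\label{subreps}
Every $G$-stable $E$-subspace of $\St\otimes V$ is of the form $\St\otimes W$ for a $G$-stable subspace $W$ of $V$.
\end{lemma}

\begin{proof}
This is the usual argument for locally algebraic representations. Let $Y$ be a $G$-stable subspace and $z\in Y$. Since $\St$ is smooth, there is an open subgroup $H$ of $G$ with $(h\otimes1)z=z$ for all $h\in H$. Then $(1\otimes h)z\in Y$ for $h\in H$. The group $H$ is Zariski dense in $\mathbf G_E$, so $H$ and $G$ have the same $E$-linear span in $\operatorname{End}_E(V_0)$, and hence in $\operatorname{End}_E(V)$. It follows that $Y$ is stable under $1\otimes g$ for all $g\in G$, and therefore also under $g\otimes1$. As $\St\otimes E$ is absolutely irreducible, the latter property gives $Y=\St\otimes W$ for a subspace $W$. The former shows that $W$ is $G$-stable.
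\end{proof}

\begin{prop}\label{free}
The $\Oo$-module $L$ is free.
\end{prop}

\begin{proof}
1/ We show that $L$ contains no $E$-line. Otherwise $\bigcap_n\varpi^nL$ is a nonzero $G$-stable $E$-subspace, so $L\supseteq\St\otimes W$ for some $G$-stable $W\neq0$, by Lemma \ref{subreps}. Since $S$ acts diagonalizably on $V$, the space $W$ contains an eigenvector $v=\sum c_je_j$ for $S$. By Proposition \ref{valuations} iii., all the $\ell_j$ with $c_j\neq0$ have the same linear part $\lambda_v$, which is also the linear part of $x\mapsto\omega_x(v)$. If $n\in G$ normalizes $S$, then $nv$ is again an eigenvector in $W$, and $\lambda_{nv}$ is the image of $\lambda_v$ under the corresponding element of the Weyl group. We may therefore assume that $\lambda_v$ is dominant. Then $\lambda_v$ is a combination of the simple roots with nonnegative coefficients.

Take $u$ as in Proposition \ref{shelling} iii., and an index $j$ with $c_j\neq0$. The function $\ell_j$ is bounded above on $\Omega_u$, so $I_j(\Omega_u)\neq E$. By \eqref{diag}, the line $Ev$ is not contained in $\Lambda(\Omega_u)$. On the other hand, the nonempty open set $\Omega_u$ contains a chamber $\sigma$, and
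$$f_{u\sigma}\otimes u(cv)\in\St\otimes W\subseteq L\qquad\text{for all }c\in E.$$
This contradicts Lemma \ref{leading}.

\smallskip

2/ The building has countably many chambers, so $\St\otimes V$ is the union of an increasing sequence of finite dimensional subspaces $Y_n$. The module $L_n=L\cap Y_n$ spans $Y_n$, so it is open and closed in $Y_n$. If it were unbounded, it would contain a line, by compactness of the unit sphere. Hence $L_n$ is finitely generated. Each quotient $L_{n+1}/L_n$ is finitely generated and torsion free, hence free. It follows that $L=\bigcup_nL_n$ is free.
\end{proof}

Propositions \ref{pure} and \ref{free} together prove Theorem \ref{main}.

\begin{remark}
Explicitly, $L=\sum_\tau f_\tau\otimes\Lambda_\tau$, where $\tau$ runs over the chambers of $\X$. Since all its terms are free over $\Oo$, the sequence \eqref{reso} splits over $\Oo$. It therefore remains exact modulo $\varpi^n$ and after $\varpi$-adic completion. As $L$ is finitely generated over $\Oo[G]$, the Banach space $\widehat L\otimes_\Oo E$ is the universal unitary completion of $\St\otimes V$ (\cite[Proposition 1.17]{Em}). We thus obtain a resolution of this completion, of length $d$, by completed compact inductions.
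\end{remark}

\section{A remark about the cohomology of arithmetic groups}\label{sec:arith}

Recall that a module over a ring is of type $FP_\infty$ if it has a resolution by free modules of finite rank, and that a group is of type $FP_\infty$ if the trivial module $\Z$ is so over its group ring. Let $\Gamma$ be a group with a homomorphism to $G$. We assume that $\Gamma$ has finitely many orbits on the facets of $\X$, and that the stabilizer $\Gamma_\sigma$ of every facet $\sigma$ is of type $FP_\infty$.

\begin{lemma}\label{FP}
The $\Oo[\Gamma]$-module $L$ is of type $FP_\infty$.
\end{lemma}

\begin{proof}
Take a resolution of $\Z$ by free $\Z[\Gamma_\sigma]$-modules of finite rank, and tensor it by $\Z_\sigma\otimes\Lambda_\sigma$, with the diagonal action. Since $\Lambda_\sigma$ is free of finite rank over $\Oo$, this shows that $\Z_\sigma\otimes\Lambda_\sigma$ is of type $FP_\infty$ over $\Oo[\Gamma_\sigma]$. Each $C^i$ is a finite direct sum of modules induced from these, so it is of type $FP_\infty$ over $\Oo[\Gamma]$. The cokernel of an injection between modules of type $FP_\infty$ is again of this type, and we conclude by \eqref{reso}.
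\end{proof}

Let $N$ be any $\Oo[\Gamma]$-module. Because $L$ is free over $\Oo$, we have
$$H^i(\Gamma,\Hom_\Oo(L,N))=\Ext^i_{\Oo[\Gamma]}(L,N)$$
(compare \cite[III.2]{Bro}). By Lemma \ref{FP}, these groups are computed by a complex whose terms are finite direct sums of copies of $N$, functorially in $N$. So they are finitely generated over $\Oo$ if $N$ is, and the natural map
\begin{equation}\label{compare}
H^i(\Gamma,\Hom_\Oo(L,N))\otimes_\Oo E\longrightarrow H^i(\Gamma,\Hom_E(\St\otimes V,N\otimes_\Oo E))
\end{equation}
is bijective for all $i\geq0$.

\medskip

Now let $\Gamma$ be a $\mathfrak p$-arithmetic group as in Proposition \ref{arithintro}. It has finitely many orbits on the facets of $\X$, and the stabilizers are arithmetic groups, which are of type $FP_\infty$ (see \cite[\S6]{BS}). The proposition is the case $N=\Oo$ of \eqref{compare}. In particular, every class in $H^i(\Gamma,\Hom_E(\St\otimes V,E))$ is represented by a cocycle whose values are linear forms on $\St\otimes V$ that are uniformly bounded on $L$.

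\end{document}
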